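\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DC}{\mathcal{D}}

\title{A Short Proof of the Limitations of Optimization from Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why do samples of a coverage function fail to reveal a good solution? Balkanski, Rubinstein, and Singer showed that polynomially many samples, from any distribution, do not suffice to maximize a coverage function on $n$ elements under a cardinality constraint. They rule out an $n^{-1/5+\epsilon}$-approximation in general, and a $2^{-\Omega(\sqrt{\log n})}$-approximation when the universe has polynomial size.

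We give a short, self-contained proof of both bounds from one explicit construction. It rests on two facts: the $\ell$-th finite difference of a polynomial of degree less than $\ell$ is zero, and a fixed set is unlikely to fall entirely on the small side of a random split. The same proof improves the second bound to $n^{-1/(6\log\log n)}$, with a universe of size at most $n$.
\end{abstract}

\section{Introduction}

An objective function is often available only through a record of its past values. Someone choosing whom to seed in a social network, for instance, may know how far earlier campaigns spread without knowing the network. One might expect that a record rich enough to predict the outcome of a typical campaign is also rich enough to choose a good one.

Balkanski, Rubinstein, and Singer~\cite{BRS17} showed that this expectation fails already for coverage functions. Their theorem has motivated several alternative models~\cite{RBGS18,CSZZ20,QWTX26}, but the only proof we know of is the original one. It uses an implicitly defined linear system, determinant estimates, tail bounds, and a second construction that shrinks an exponentially large universe. It is natural to ask how much of this is needed.

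\begin{center}
\emph{Is there a simple reason why samples can hide the optimum of a coverage function?}
\end{center}

\paragraph{Optimization from samples.} We work in the \texttt{OPS} model of~\cite{BRS17}. The ground set $N$ has $n$ elements, a set is feasible if it has at most $k$ elements, and logarithms are in base $2$.

\begin{definition*}
An algorithm receives pairs $(S_1,f(S_1)),\dots,(S_m,f(S_m))$, with the sets drawn independently from a distribution $\DC$, and outputs a feasible set $A$. It \textbf{$\alpha$-succeeds} on these samples if
\[
\E[f(A)]\ \ge\ \alpha\cdot\max_{|S|\le k}f(S),
\]
where the expectation is over its own coins. A class of functions is \textbf{$\alpha$-optimizable from samples over $\DC$} if there are constants $c$ and $\delta<1$ and an algorithm using $m\le n^c$ samples that, for every $f$ in the class, $\alpha$-succeeds with probability at least $1-\delta$.
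\end{definition*}

Two features of this definition matter for a lower bound.
\begin{itemize}
\item The algorithm has unlimited running time and may be designed for $\DC$.
\item The samples need not be feasible, so the hard instance must handle sets of every size.
\end{itemize}

\subsection{Optimizability and learnability}

The interest of the theorem is that coverage functions are easy in two neighboring senses. With a value oracle, the greedy algorithm achieves a $1-1/e$ approximation~\cite{NWF78}. From samples, their values on most sets drawn from $\DC$ can be predicted within a factor $1-\epsilon$~\cite{BDF12}, in the \texttt{PMAC} model of Balcan and Harvey~\cite{BH11}. We do not use either result.

\subsection{Main result}

\begin{definition*}
A \textbf{coverage function} is specified by a finite universe of \emph{children} with nonnegative weights, and a relation saying which elements cover which children. The value of a set $S$ is the weight of the children covered by at least one element of $S$. The \emph{total weight} is the weight of all children.
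\end{definition*}

\begin{theorem*}
For suitable cardinality constraints and over every distribution, coverage functions are not $n^{-1/5+\epsilon}$-optimizable from samples for any constant $\epsilon>0$, and coverage functions with at most $n$ children are not $n^{-1/(6\log\log n)}$-optimizable from samples.
\end{theorem*}

For every constant $C$ we have $n^{-1/(6\log\log n)}<2^{-C\sqrt{\log n}}$ when $n$ is large, so this contains both parts of the main theorem of~\cite{BRS17}. As in that paper, the result persists when the covering relation is known and only the weights are hidden.

\paragraph{Technical overview.} The plan is that of~\cite{BRS17}. One good block of elements is hidden among many bad blocks. Good and bad blocks have the same value on subsets of size at most $\ell$, and the remaining elements mask the blocks in large samples. Also from~\cite{BRS17} are the masking by copies of the universe, the use of linear combinations of functions $1-(1-p)^{|S|}$, and the idea of indexing children by polynomials. We replace the three technical parts of that proof.

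\begin{enumerate}
\item \textbf{The good and bad functions are explicit.} In~\cite{BRS17} their coefficients solve a linear system, which is shown to be invertible by induction and then bounded using Cramer's rule and Hadamard's inequality. We take $p=j/\ell$ and view the value of a fixed small set as a polynomial in $j$. Its value at $j=0$ is the additive function $|S|$. The good and bad functions are then the even and odd terms of a vanishing finite difference, and the coefficients are binomial.

\item \textbf{There is no universe to shrink.} In~\cite{BRS17} the children are grouped by their number of parents, and each group is replaced by a symmetric system built from polynomials without repeated values. We use all polynomials of degree less than $\ell$ from the start, and let $x$ cover $P$ when $P(x)$ lies in a fixed set. One construction then gives both bounds.

\item \textbf{Small and large samples are treated together.} In~\cite{BRS17} there is a size threshold, with separate tail estimates on its two sides. We bound directly the probability that a sample meets a block often and also misses a mask. The bound does not involve the size of the sample.
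\end{enumerate}

\subsection{Paper organization}

Section~\ref{s:impossibility} gives the construction and the statements, and Section~\ref{s:related} discusses related work. The complete proofs are in Appendix~\ref{s:proofs}, and Appendix~\ref{s:discussion} records some further consequences.

\section{Impossibility of Optimization from Samples}
\label{s:impossibility}

The construction has two parameters $\ell$ and $r$. Both are powers of two, with $r\ge 2$, $\ell\le r$, and $r^5\le n$. We set
\[
k=r^2,\qquad t=r^3,\qquad w=\ell\,2^\ell .
\]
There will be $r$ blocks and $t$ masks, and $k$ is both the size of a block and the cardinality constraint. Section~\ref{s:framework} derives hardness from a pair of functions on one block, and Section~\ref{s:coverage} constructs the pair.

\subsection{A Framework for Hiding One Block}
\label{s:framework}

\begin{definition*}
Let $g$ and $b$ be coverage functions on a $k$-element set $T$, with the same children and the same covering relation. They form a \textbf{good--bad pair} if the following hold.
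\begin{enumerate}
\item \textbf{Agreement.} $g(S)=b(S)$ whenever $|S|\le\ell$.
\item \textbf{Gap.} The total weights of $b$ and $g$ are at most $w$ and $k+w$, respectively, and $|S|\le g(S)\le |S|+w$ for all $S\subseteq T$.
\item \textbf{Size.} There are at most $k+\ell k^\ell$ children.
\end{enumerate}
\end{definition*}

\paragraph{The partition.} Partition $N$ into \emph{blocks} $T_1,\dots,T_r$ of $k$ elements each and \emph{masks} $M_1,\dots,M_t$, which share the other $n-rk=n-t$ elements as evenly as possible. A mask has at least $\lfloor n/t\rfloor-1$ elements, so
\begin{equation}\label{e:size}
|T_j\cup M_s|\ \ge\ n/t\qquad\text{for all } j,s.
\end{equation}
A \emph{random partition} is a uniformly random one with these part sizes.

\paragraph{The hard functions.} Identify each block with $T$, and give each block its own children. For $i\in[r]$, the coverage function in which block $i$ is good and all others are bad is
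\[
h_i(S)=g(S\cap T_i)+\sum_{j\ne i}b(S\cap T_j).
\]
Its total weight $\Lambda$ does not depend on $i$, and $\Lambda\le k+rw$. Now take $t$ copies of the children of $h_i$, with all weights divided by $t$. An element of a block covers the same children as before in every copy, and an element of $M_s$ covers the whole $s$-th copy. If $\mu(S)$ denotes the fraction of the masks that $S$ meets, the resulting coverage function is
\begin{equation}\label{e:f}
f_i(S)=\mu(S)\,\Lambda+(1-\mu(S))\,h_i(S).
\end{equation}
It has at most $tr(k+\ell k^\ell)\le r^{2\ell+6}$ children.

\paragraph{Revealing samples.} Call $S$ \emph{revealing} if it has more than $\ell$ elements in some block and is disjoint from some mask. Only a revealing set can distinguish the functions $f_1,\dots,f_r$, and such sets are rare.

\begin{lemma}\label{l:hide}
Every fixed set $S\subseteq N$ is revealing for a random partition with probability at most $r^4(r^5/n)^{\ell+1}$.
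\end{lemma}

Without a revealing sample, the algorithm must choose its output with no knowledge of $i$. On average it then picks at most $k/r=r$ good elements and obtains value $O(rw)$, while the good block has value at least $r^2$.

\begin{theorem}\label{t:reduction}
Suppose that a good--bad pair exists. For every $\alpha>0$, every distribution $\DC$, and every algorithm using $m$ samples, there are a partition and an index $i$ such that the algorithm $\alpha$-succeeds on $f_i$ with probability at most
\begin{equation}\label{e:bound}
m\,r^4\Big(\frac{r^5}{n}\Big)^{\ell+1}+\frac{3w}{\alpha r}.
\end{equation}
\end{theorem}

\subsection{Hardness of Coverage Functions}
\label{s:coverage}

\paragraph{The primitives.} Let $T=\F_k$ be the field with $k$ elements. Let $\varphi_0(S)=|S|$, the coverage function in which each element has a private child of weight $1$. For $j=1,\dots,\ell$, fix a set $V_j\subseteq\F_k$ of size $jk/\ell$ and define
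\[
\varphi_j(S)=\frac{\ell}{j}\cdot\Pr_P\big[\,P(x)\in V_j\text{ for some }x\in S\,\big],
\]
where $P$ is a uniformly random polynomial over $\F_k$ of degree less than $\ell$. This is a coverage function of total weight $\ell/j$. Its children are the $k^\ell$ polynomials, equally weighted, and $x$ covers $P$ when $P(x)\in V_j$.

\paragraph{The good and the bad function.} With $j$ ranging over $0,\dots,\ell$, let
\begin{equation}\label{e:gb}
g=\sum_{j\text{ even}}\binom{\ell}{j}\varphi_j,
\qquad\qquad
b=\sum_{j\text{ odd}}\binom{\ell}{j}\varphi_j .
\end{equation}
We regard both as functions on the disjoint union of the children of $\varphi_0,\dots,\varphi_\ell$, with weight zero on the children that are not used.

\begin{lemma}\label{l:pair}
The functions $g$ and $b$ in \eqref{e:gb} form a good--bad pair.
\end{lemma}

For example, when $\ell=2$, both functions take the values $0,2,3$ on sets of size $0,1,2$. Yet $g(S)=|S|+1$ for every nonempty $S$, while $b$ never exceeds $4$.

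\paragraph{The hardness result.} It remains to choose $\ell$ and $r$ so that \eqref{e:bound} tends to zero.

\begin{theorem}\label{t:main}
In each of the following cases there is a cardinality constraint $k=k(n)$ under which the stated class is not $\alpha$-optimizable from samples over any distribution:
\begin{enumerate}
\item[(i)] all coverage functions, with $\alpha=n^{-1/5+\epsilon}$ for any constant $\epsilon>0$;
\item[(ii)] coverage functions with at most $n$ children, with $\alpha=n^{-1/(6\log\log n)}$.
\end{enumerate}
\end{theorem}

\section{Additional related work}
\label{s:related}

\paragraph{Optimization from samples.} The closest work is~\cite{BRS17}, and our comparisons refer to its arXiv version. Later papers avoid the impossibility by changing the model. Rosenfeld et al.~\cite{RBGS18} compete with sampled solutions in place of the global optimum. Chen et al.~\cite{CSZZ20} let each sample show which children are covered. Qian et al.~\cite{QWTX26} assume that the function can be learned along the trajectory of an optimizer. With adaptive value queries, a coverage function with polynomially many children can be reconstructed exactly~\cite{CH12}.

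\paragraph{Set systems that agree on small subfamilies.} Linial and Nisan~\cite{LN90} showed that two families of $k$ sets can have the same intersection sizes up to order $\ell$ while their unions differ by a factor of order $k/\ell^2$. Lemma~\ref{l:pair} is an instance of this phenomenon. Its dependence on $\ell$ is weaker, but it provides the small universe and the nearly additive good function that we need. A similar matching of moments underlies lower bounds for estimating support size~\cite{RRSS07}.

\paragraph{Origins of the tools.} The finite-difference identity is classical, and is a standard way to build objects orthogonal to low-degree polynomials (see, e.g., \cite{Spalek08}). The limited independence of the values of a random polynomial goes back to Joffe~\cite{Joffe74}. The conditioning in Lemma~\ref{l:hide} is the double-sampling step from the proof of the $\epsilon$-net theorem~\cite{HW87}.

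\begin{thebibliography}{99}

\bibitem{BDF12}
A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and T.~Roughgarden.
Sketching valuation functions. In \emph{SODA}, 2012.

\bibitem{BH11}
M.-F.~Balcan and N.~J.~A.~Harvey.
Learning submodular functions. In \emph{STOC}, 2011.

\bibitem{BRS17}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
The limitations of optimization from samples. In \emph{STOC}, 2017. arXiv:1512.06238.

\bibitem{CH12}
D.~Chakrabarty and Z.~Huang.
Testing coverage functions. In \emph{ICALP}, 2012.

\bibitem{CSZZ20}
W.~Chen, X.~Sun, J.~Zhang, and Z.~Zhang.
Optimization from structured samples for coverage functions. In \emph{ICML}, 2020.

\bibitem{HW87}
D.~Haussler and E.~Welzl.
$\epsilon$-nets and simplex range queries. \emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{Joffe74}
A.~Joffe.
On a set of almost deterministic $k$-independent random variables. \emph{Annals of Probability}, 2(1):161--162, 1974.

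\bibitem{LN90}
N.~Linial and N.~Nisan.
Approximate inclusion-exclusion. \emph{Combinatorica}, 10(4):349--365, 1990.

\bibitem{NWF78}
G.~L.~Nemhauser, L.~A.~Wolsey, and M.~L.~Fisher.
An analysis of approximations for maximizing submodular set functions I. \emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{QWTX26}
C.~Qian, C.-G.~Wang, R.-X.~Tan, and K.~Xue.
Rethinking learnability in offline data-driven optimization. arXiv:2609.01493, 2026.

\bibitem{RRSS07}
S.~Raskhodnikova, D.~Ron, A.~Shpilka, and A.~Smith.
Strong lower bounds for approximating distribution support size and the distinct elements problem. In \emph{FOCS}, 2007.

\bibitem{RBGS18}
N.~Rosenfeld, E.~Balkanski, A.~Globerson, and Y.~Singer.
Learning to optimize combinatorial functions. In \emph{ICML}, 2018.

\bibitem{Spalek08}
R.~\v{S}palek.
A dual polynomial for OR. arXiv:0803.4516, 2008.

\end{thebibliography}

\appendix
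\section*{Appendix}

\section{Proofs of the Impossibility Result}
\label{s:proofs}

\subsection*{A Framework for Hiding One Block}

\begin{proof}[Proof of Lemma~\ref{l:hide}]
Fix a block index $j$ and a mask index $s$, and condition on the set $X=T_j\cup M_s$. Then $S\cap X$ is fixed, and $T_j$ is a uniformly random $k$-subset of $X$. For $S$ to have more than $\ell$ elements in $T_j$ and none in $M_s$, the set $S\cap X$ must have at least $\ell+1$ elements, all lying in $T_j$. By \eqref{e:size}, any given $\ell+1$ elements of $X$ all lie in $T_j$ with probability at most
\[
(k/|X|)^{\ell+1}\le (kt/n)^{\ell+1}=(r^5/n)^{\ell+1}.
\]
A union bound over the $rt=r^4$ pairs $(j,s)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
Draw a random partition, a uniform $i\in[r]$, and the sample sets, independently of one another. It suffices to bound the overall probability of success by \eqref{e:bound}, since the bound then holds for some fixed partition and $i$. By Lemma~\ref{l:hide}, the first term of \eqref{e:bound} bounds the probability that some sample is revealing. So fix a partition and sample sets of which none is revealing, leaving only $i$ random.

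Each sample $S$ either meets every mask, in which case $f_i(S)=\Lambda$, or has at most $\ell$ elements in every block, in which case $h_i(S)=\sum_j b(S\cap T_j)$ by agreement. In both cases $f_i(S)$ does not depend on $i$. Hence the output $A$ is independent of $i$, and $\E_{i,A}|A\cap T_i|\le k/r=r$.

Since $|A|\le k$, we have $\mu(A)\le k/t=1/r$. By \eqref{e:f} and the gap property,
\[
f_i(A)\ \le\ \frac{\Lambda}{r}+h_i(A)\ \le\ (r+w)+\big(|A\cap T_i|+rw\big).
\]
Therefore $\E_{i,A}[f_i(A)]\le 2r+w+rw\le 3rw$, using $w\ge2$. On the other hand, $T_i$ is feasible and $f_i(T_i)=g(T_i)\ge r^2$, so success requires $\E_A[f_i(A)]\ge\alpha r^2$. By Markov's inequality, this holds for at most a $3w/(\alpha r)$ fraction of the indices $i$.
\end{proof}

\subsection*{Hardness of Coverage Functions}

\begin{proof}[Proof of Lemma~\ref{l:pair}]
There are $k+\ell k^\ell$ children. Each $\varphi_j$ with $j\ge1$ has total weight at most $\ell$, so the terms of \eqref{e:gb} with $j\ge 1$ together have total weight at most $\ell2^\ell=w$. The remaining term is the summand $\varphi_0(S)=|S|$ of $g$. This gives the size and gap properties.

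For agreement, let $|S|=y\le\ell$. A polynomial of degree less than $\ell$ takes any prescribed values at $\ell$ distinct points in exactly one way, so the values $P(x)$ for $x\in S$ are independent and uniform. Thus, for $1\le j\le\ell$,
\[
\varphi_j(S)=\frac{1-(1-j/\ell)^y}{j/\ell}=Q(j),
\qquad\text{where}\quad Q(z)=\sum_{u=0}^{y-1}(1-z/\ell)^u .
\]
Also $\varphi_0(S)=y=Q(0)$. Consequently
\[
g(S)-b(S)=\sum_{j=0}^{\ell}(-1)^j\binom{\ell}{j}Q(j).
\]
The right-hand side is obtained by applying the operator $Q(z)\mapsto Q(z)-Q(z+1)$ a total of $\ell$ times and evaluating at $0$. Each application lowers the degree, and $Q$ has degree less than $\ell$, so the result is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $n$ be large, and let $\ell$ be the power of two with $\log\log n\le\ell<2\log\log n$, so that $w\le\log^3 n$. It is enough to find a power of two $r$ such that, for a constant $\eta>0$,
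\[
r^5\le n^{1-\eta}\qquad\text{and}\qquad \alpha r\ge\log^4 n .
\]
Indeed, then $\ell\le r$ because $\alpha\le 1$, so Lemma~\ref{l:pair} and Theorem~\ref{t:reduction} apply. For every constant $c$ and $m\le n^c$, the bound \eqref{e:bound} is at most $n^{c+1-\eta\ell}+3/\log n$. This tends to zero, so it is eventually below $1-\delta$ for every constant $\delta<1$.

For (i) we may assume $\epsilon<1/5$. Let $r$ be the largest power of two not exceeding $n^{1/5-\epsilon/2}$. Then $r^5\le n^{1-5\epsilon/2}$ and $\alpha r\ge n^{\epsilon/2}/2\ge\log^4 n$.

For (ii), let $r$ be the largest power of two not exceeding $n^{1/(2\ell+6)}$. Then each $f_i$ has at most $r^{2\ell+6}\le n$ children, and $r^5\le n^{5/8}$. Since $2\ell+6\le5\log\log n$, we get $\alpha r\ge n^{1/(30\log\log n)}/2\ge\log^4 n$.
\end{proof}

\section{Discussion}
\label{s:discussion}

\paragraph{Known sets and non-adaptive queries.} For a fixed partition, the functions $f_1,\dots,f_r$ differ only in their weights. The proof of Theorem~\ref{t:reduction} fixes the partition before it considers the output, so it remains valid if the algorithm is shown the covering relation along with the samples. The proof also never uses independence among the samples. It therefore applies to any $m$ value queries that are chosen in advance.

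\paragraph{A fixed polynomial number of samples.} If $m\le n^c$ for a given constant $c\ge1$, we can take $\ell$ to be the least power of two with $\eta\ell>c+1$, which is a constant. The same two choices of $r$ then rule out an $n^{-1/5+\epsilon}$-approximation with only $n^{O(c/\epsilon)}$ children, and an $n^{-\Omega(1/c)}$-approximation with at most $n$ children. Our argument does not decide whether one polynomial bound on the universe and one ratio $n^{-\Omega(1)}$ can work for all $c$ at once.

\end{document}
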